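\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\AST}{ASTZ}
\DeclareMathOperator{\CSSPP}{CSSPP}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{A Short Proof of the Fourfold Refined Enumeration\\ of Alternating Sign Trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"ongesberg showed that four statistics on alternating sign trapezoids, among them the number of $-1$s, have the same joint distribution as four statistics on column strict shifted plane partitions. We give a short proof of this theorem for all values of its parameters. We cut a trapezoid into two triangles and the columns between them, and we diagonalise the transfer matrix of one column. Each eigenvector then contributes the weight of a single array on either side, and the contributions add up to a determinant. The operator formula for monotone triangles and the antisymmetriser identities of the original proof are not needed.
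\end{abstract}

\section{Introduction}

Mills, Robbins and Rumsey \cite{MRR83} conjectured that there are as many alternating sign matrices as descending plane partitions. Andrews \cite{And79} had counted the latter, and the conjecture was settled by Zeilberger \cite{Zei96} and by Kuperberg \cite{Kup96}. Ayyer, Behrend and Fischer \cite{ABF} found the same numbers again when counting alternating sign triangles. These belong to the larger family of alternating sign trapezoids, which Behrend and Aigner independently conjectured to be equinumerous with certain column strict shifted plane partitions. Fischer \cite{Fis} proved this together with a refinement by three statistics, and H\"ongesberg \cite{Hon} included the number of $-1$s as a fourth. The purpose of this paper is to give a simpler proof of his theorem.

We first recall the two families and their statistics. Throughout, $n,l\ge1$.

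\begin{definition}
An \emph{$(n,l)$-alternating sign trapezoid} is an array $A=(A_{i,j})$, where $1\le i\le n$ and $i\le j\le 2n+l-1-i$, with the following properties. All partial sums of a row, taken from the left, and of a column, taken from the top, are $0$ or $1$. Every row has sum $1$, and the columns $n+1,\dots,n+l-2$ have sum $0$. If $l=1$, the last row, which is a single entry, may also have sum $0$.
\end{definition}

The condition on partial sums says that the entries are $0$ or $\pm1$ and that the nonzero ones alternate, beginning with $1$. A \emph{$1$-column} is a column with sum $1$, and a \emph{$10$-column} is a $1$-column with bottom entry $0$. For $l\ge2$, put
\begin{align*}
\mu(A)&\coloneqq\text{\# entries $-1$,}&
p(A)&\coloneqq\text{\# $10$-columns among the first $n$ columns,}\\
r(A)&\coloneqq\text{\# $1$-columns among the first $n$ columns,}&
q(A)&\coloneqq\text{\# $10$-columns among the last $n$ columns,}
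\end{align*}
and give $A$ the weight $M^{\mu(A)}R^{r(A)}P^{p(A)}Q^{q(A)}$. For $l=1$, the central column is left out of $p$ and $q$ (but not out of $r$), and the weight is multiplied by $P+Q-M$ if this column is a $10$-column. Let $\mathcal{Z}_{\AST}(n,l;M,R,P,Q)$ be the sum of the weights. Figure~\ref{fig:cut} shows an example.

\begin{figure}[ht]
\[
\begin{array}{ccc|c|c|ccc}
0&0&0& 1&0&0&0&0\\
 &0&1&-1&0&0&1& \\
 & &0& 0&0&1& &
\end{array}
\]
\caption{A $(3,4)$-alternating sign trapezoid of weight $MRP$, cut into two triangles and two columns}
\label{fig:cut}
\end{figure}

\begin{definition}
Let $\lambda_1>\dots>\lambda_m>0$ with $m\ge0$. A \emph{column strict shifted plane partition} of this shape is an array $\pi=(\pi_{i,j})$, where $1\le i\le m$ and $i\le j<i+\lambda_i$, of positive integers (\emph{parts}) with weakly decreasing rows and strictly decreasing columns. It has \emph{class $l-1$} if $\pi_{i,i}=\lambda_i+l-1$ for all $i$.
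\end{definition}

For $\pi$ of class $l-1$ and $0\le d\le l-1$, put
\begin{align*}
\mu_d(\pi)&\coloneqq\text{\# parts with $2\le\pi_{i,j}\le j-i+l-1$ and $\pi_{i,j}\ne j-i+d$,}\\
r(\pi)&\coloneqq\text{\# rows,}\\
p_d(\pi)&\coloneqq\text{\# parts with $\pi_{i,j}=j-i+d$ and $j-i+d\ge2$,}\\
q_d(\pi)&\coloneqq\text{\# parts with $\pi_{i,j}=1$ and $j-i+d\ge2$.}
\end{align*}
The condition $j-i+d\ge2$ is redundant in both places if $d\ge1$. The weight of $\pi$ is $M^{\mu_d(\pi)}R^{r(\pi)}P^{p_d(\pi)}Q^{q_d(\pi)}$, multiplied by $P+Q-M$ if $d=0$ and $\pi_{i,i+1}=1$ for some $i$. Such a part can only lie in the last row. Let $\mathcal{Z}_{\CSSPP}(n,l-1,d;M,R,P,Q)$ be the sum of the weights of all $\pi$ of class $l-1$ whose rows have length at most $n$.

\begin{theorem}[H\"ongesberg \cite{Hon}]\label{thm:main}
For $n,l\ge1$ and $0\le d\le l-1$,
\[
\mathcal{Z}_{\AST}(n,l;M,R,P,Q)=\mathcal{Z}_{\CSSPP}(n,l-1,d;M,R,P,Q).
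\]
\end{theorem}

We show that both sides equal $\det(\Id+RW)$, where
\begin{equation}\label{eq:W}
W_{i,j}\coloneqq[u^i]\,\frac{(1+Pu)(1+Mu)^{i+l-2}(1+u)^j}{1+(M-Q)u},\qquad 0\le i,j\le n-1,
\end{equation}
and $[u^i]$ extracts the coefficient of $u^i$. For instance, $n=2$ and $l=4$ give $1+R(2+2M+P+Q)+R^2$.

Almost all the work in \cite{Fis,Hon} concerns the trapezoids. It requires the operator formula for monotone triangles, an extension of that formula to truncated triangles, an antisymmetriser identity and the Cauchy determinant. Section~\ref{sec:AST} replaces all of this by linear algebra and five small polynomial identities. Section~\ref{sec:CSSPP} treats the plane partitions. It uses the same lattice paths as \cite{Fis,Hon}, with a shorter computation. The only results we quote are the Vandermonde and Cauchy--Binet formulae and the Lindstr\"om--Gessel--Viennot lemma.

Our tools come from the six-vertex model, which Kuperberg \cite{Kup96,Kup02} applied to alternating sign matrices. The closest precedent is \cite{ABF}, where the cases $l=1$ and $l=3$ are counted by determining a partition function from characterising properties. Fischer \cite{Fis} also announces a six-vertex proof with Behrend for general $l$, with statistics different from hers; we have not seen that work. Lemma~\ref{lem:local} below is a case of the Yang--Baxter equation \cite{Bax82} and the reflection equation \cite{Skl88}, and the way it is used in Lemma~\ref{lem:exchange} is standard. The eigenvectors in Lemma~\ref{lem:subsets} are essentially the $F$-basis of Maillet and Sanchez de Santos \cite{MS}. In Section~\ref{sec:det}, the Vandermonde expansion is the one used for Macdonald's operators \cite[Chapter~VI.3]{Mac95}, and the specialisation of the parameters follows \cite{BFZ12}. Fischer \cite{Fis} already observed that the case $l=1$ continues the formula for $l\ge2$. What we add is the cut in Figure~\ref{fig:cut} and its combination with these tools.

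\section{A Determinant for Alternating Sign Trapezoids}\label{sec:AST}

\subsection{Decomposition into triangles and columns}

We place each entry in a square cell and label the sides of the cells by the partial row and column sums. A cell with entry $e$, left label $h$ and top label $v$ thus has right label $h+e$ and bottom label $v+e$. All labels are $0$ or $1$. Define
\begin{gather*}
a(x,y)\coloneqq1-Mxy,\qquad b(x,y)\coloneqq(1+Mx)(1+My)-Mxy,\qquad c(x)\coloneqq1+Mx+Mx^2,\\
k(x)\coloneqq a(x,x),\qquad f(x)\coloneqq1+Px,\qquad g(x)\coloneqq P+Mx.
\end{gather*}
There are two kinds of cells. An \emph{ordinary} cell has a row parameter $x$ and a column parameter $y$. A \emph{diagonal} cell has one parameter $x$ and left label $0$. Their weights are as follows.
\[
\begin{array}{cccc}
\multicolumn{4}{c}{\text{ordinary cell}}\\\toprule
e=0,\ h=v&e=0,\ h\ne v&e=1&e=-1\\\midrule
a(x,y)&b(x,y)&1&Mc(x)c(y)\\\bottomrule
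\end{array}
\qquad
\begin{array}{ccc}
\multicolumn{3}{c}{\text{diagonal cell}}\\\toprule
e=0,\ v=0&e=1&e=0,\ v=1\\\midrule
k(x)&f(x)&c(x)g(x)\\\bottomrule
\end{array}
\]
The weight of an array of cells is the product of their weights.

Let $\x=(x_1,\dots,x_n)$ be indeterminates. We define a matrix $C$, a row vector $F$ and a column vector $G$, all indexed by words in $\{0,1\}^n$. Words of labels are read downwards or from left to right.
\begin{itemize}
\item $C_{\varepsilon,\eta}(\x)$ is the weight of the column of $n$ ordinary cells with left word $\varepsilon$, right word $\eta$, and top and bottom label $0$. It is $0$ if there is no such column. The row parameters are $x_1,\dots,x_n$ and the column parameter is $0$.
\item A \emph{triangle} consists of cells $(i,j)$, $1\le i\le j\le n$, with all labels along its top equal to $0$. The cell $(i,i)$ is diagonal with parameter $x_i$, and for $i<j$ the cell $(i,j)$ is ordinary with parameters $x_i,x_j$. We let $F_\varepsilon(\x)$ be $R^{\varepsilon_1+\dots+\varepsilon_n}$ times the total weight of the triangles with right word $\varepsilon$.
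\item Let $H$ arise from $F$ by replacing $P$ by $Q$ and $R$ by $1$. With $\bar x\coloneqq-x/(1+Mx)$ and $\bar\varepsilon_i\coloneqq1-\varepsilon_i$, put
\[
G_\varepsilon(\x)\coloneqq H_{\bar\varepsilon}(\bar x_1,\dots,\bar x_n)\prod_{i=1}^n(1+Mx_i)^{n+\varepsilon_i}.
\]
\end{itemize}

\begin{lemma}\label{lem:cut}
For all $l\ge1$, we have $\mathcal{Z}_{\AST}(n,l;M,R,P,Q)=FC^{l-2}G\big|_{\x=\mathbf 0}$.
\end{lemma}

\begin{proof}
Set $\x=\mathbf 0$. Then a $-1$ has weight $M$, a diagonal cell at the foot of a $10$-column has weight $P$, and every other cell has weight $1$.

Let $l\ge2$ and cut a trapezoid as in Figure~\ref{fig:cut}. Its first $n$ columns form a triangle, and the sum of the right word of this triangle is $r(A)$. The next $l-2$ columns are counted by $C$. If the last $n$ columns have left word $\eta$, their mirror image is a triangle with right word $\bar\eta$. Summing over the words along the cuts gives $FC^{l-2}G$.

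Now let $l=1$. Write $F_\circ,C_\circ,G_\circ$ for the same objects with $n-1$ rows, and define $B$ like $C_\circ$ but with bottom label $1$. (For $n=1$, these are $1,1,1$ and $0$.) Splitting according to the last letter of the words gives
\[
F=F_\circ\begin{pmatrix}C_\circ+RPB&RC_\circ\end{pmatrix},\qquad
C=\begin{pmatrix}C_\circ&0\\MB&C_\circ\end{pmatrix},\qquad
G=\begin{pmatrix}C_\circ\\C_\circ+QB\end{pmatrix}G_\circ.
\]
So $C$ is invertible by induction, the lower left block of $C^{-1}$ is $-MC_\circ^{-1}BC_\circ^{-1}$, and
\[
FC^{-1}G=F_\circ\bigl(C_\circ+RC_\circ+R(P+Q-M)B\bigr)G_\circ.
\]
The three terms count the $(n,1)$-alternating sign trapezoids whose central column has sum $0$, has bottom entry $1$, or is a $10$-column, respectively, each with the required weight.
\end{proof}

\subsection{Exchanging two parameters}

In this subsection, a prime denotes the interchange of two variables $x$ and $x'$. We abbreviate $a=a(x,y)$, $b=b(x,y)$, $c=c(x)$, and likewise $k,f,g$, so that $a'=a(x',y)$, $c'=c(x')$ and so on. We also put
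\[
s=s(x,x')\coloneqq(1+x)(1+Mx')-x',\quad \delta\coloneqq x-x',\quad \kappa\coloneqq Mc(y),\quad a_0\coloneqq a(x,x'),\quad b_0\coloneqq b(x,x').
\]
The following five identities are checked by multiplying out:
\begin{gather}
ss'=cc'-\delta^2,\label{eq:unit}\\
c'a+\delta b'=sa',\qquad a'b-ab'=\kappa\delta,\label{eq:Y}\\
a_0f'+\delta g'=k'f,\qquad a_0g'+M\delta f'=k'g.\label{eq:K}
\end{gather}
With rows and columns indexed by $00,01,10,11$, define
\[
E(x,x')\coloneqq\diag(1,D,1),\qquad D=D(x,x')\coloneqq\frac1s\begin{pmatrix}c'&\delta\\\delta&c\end{pmatrix}.
\]

Each of the following three pieces defines a $4\times4$ matrix $T$, whose entries are the total weights of the fillings with given boundary words.
\begin{itemize}
\item A \emph{vertical domino} has two ordinary cells with row parameters $x$ (above) and $x'$ (below) and column parameter $y$. Its top and bottom labels are fixed. The rows of $T$ correspond to the left word and its columns to the right word.
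\item A \emph{horizontal domino} is the reflection of a vertical one in the main diagonal. The rows of $T$ correspond to the top word and its columns to the bottom word.
\item A \emph{corner} consists of the cells $(i,i)$, $(i,i+1)$ and $(i+1,i+1)$ of a triangle, with $x_i=x$ and $x_{i+1}=x'$. The rows of $T$ correspond to the top word and its columns to the right word.
\end{itemize}

\begin{lemma}\label{lem:local}
Each of these matrices satisfies $TE=ET'$.
\end{lemma}

\begin{proof}
Divide $T$ into blocks along $\{00\},\{01,10\},\{11\}$. We need $w=w'$ for the $1\times1$ blocks $w$, $wD=w'$ for the $1\times2$ blocks, $w=Dw'$ for the $2\times1$ blocks, and $wD=Dw'$ for the central block.

For a $1\times2$ block, it suffices to check one of the two coordinates. Indeed, $DD'=\Id$ by \eqref{eq:unit}, so $z=wD-w'$ satisfies $z'=-zD'$. The off-diagonal entries of $D'$ are nonzero, so if one coordinate of $z$ vanishes, then so does the other. Since $D$ is a symmetric matrix, the same remark applies to $2\times1$ blocks.

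\emph{Dominoes.} The weights of ordinary cells are invariant under reflection in the main diagonal, so we only consider vertical dominoes. Suppose the top and bottom labels are both $0$ or both $1$. Then $T$ is block diagonal, its outer blocks $aa'$ and $bb'$ are symmetric, and its central block is
\[
w=\begin{pmatrix}ab'&\kappa c'\\0&ba'\end{pmatrix}\qquad\text{or}\qquad
w=\begin{pmatrix}ba'&0\\\kappa c&ab'\end{pmatrix},
\]
respectively. In both cases $s(wD-Dw')=\pm(a'b-ab'-\kappa\delta)\diag(c',-c)$, which is $0$ by \eqref{eq:Y}.

If the two labels differ, the nonzero blocks are a row $w$ and the transpose of $w'$, and both lead to the condition $wD=w'$. For top label $0$ we have $w=(a,b')$, and for top label $1$ we have $w=\kappa(cb',c'a)$. The first coordinate of the condition in the former case and the second coordinate in the latter both reduce to $c'a+\delta b'=sa'$.

\emph{Corner.} Here
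\[
T=\left(\begin{array}{c|cc|c}
a_0kk'&a_0kf'&b_0fk'+kc'g'&b_0ff'\\\hline
b_0kc'g'+Mcc'fk'&Mcc'ff'&a_0fc'g'&0\\
a_0cgk'&a_0cgf'&cc'gg'&0\\\hline
b_0cc'gg'&0&0&0
\end{array}\right).
\]
The $1\times1$ blocks are symmetric. Setting $y=x$ in \eqref{eq:Y} gives $c'k+\delta b_0=sa_0$. Together with \eqref{eq:K}, this yields
\begin{align*}
c'\cdot a_0kf'+\delta\,(b_0fk'+kc'g')&=fk'(c'k+\delta b_0)=s\cdot a_0k'f,\\
\delta\,(b_0k'cg+Mcc'f'k)+c\cdot a_0c'g'k&=cgk'(c'k+\delta b_0)=s\cdot a_0cgk'.
\end{align*}
These are the first coordinate of the condition for the upper $1\times2$ block and the second coordinate of the condition for the left $2\times1$ block. For the central block $w$, the matrix $w'$ is the transpose of $w$, so we need $wD$ to be a symmetric matrix. By \eqref{eq:K}, both off-diagonal entries of $swD$ equal $cc'fgk'$.
\end{proof}

Let $E_i$ be the matrix that acts as $E(x_i,x_{i+1})$ on the letters $i$ and $i+1$ of a word and leaves the other letters alone. Let $\x'$ be $\x$ with $x_i$ and $x_{i+1}$ interchanged.

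\begin{lemma}\label{lem:exchange}
For $1\le i<n$,
\[
C(\x)E_i=E_iC(\x'),\qquad F(\x)E_i=F(\x'),\qquad G(\x)=E_iG(\x').
\]
\end{lemma}

\begin{proof}
The first relation is Lemma~\ref{lem:local} for the domino in rows $i$ and $i+1$.

For the second, note that $E_i$ preserves the sum of a word, so the power of $R$ plays no role. Attach $E$ to the right ends of rows $i$ and $i+1$ of the triangle. Lemma~\ref{lem:local} moves it to the left through the vertical dominoes in columns $n,\dots,i+2$, then through the corner, and then upwards through the horizontal dominoes in rows $i-1,\dots,1$. This interchanges $x_i$ and $x_{i+1}$ in every cell in which they occur. At the top, both labels are $0$, so $E$ acts as the identity.

For the third, write $x=x_i$, $x'=x_{i+1}$ and $X=1+Mx$, and fix the letters outside the positions $i$ and $i+1$. The entries $G_{00}$ and $G_{11}$ are symmetric in $x,x'$ by the second relation. Up to a common symmetric factor, the other two are $G_{01}=X'H_{10}$ and $G_{10}=XH_{01}$, with $H$ evaluated at the barred variables. We have
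\[
c(\bar x)=\frac{c}{X^2},\qquad \bar x'-\bar x=\frac{\delta}{XX'},\qquad s(\bar x',\bar x)=\frac{s}{XX'}.
\]
Hence the second relation gives
\[
(H_{01},H_{10})=(H'_{01},H'_{10})\,D(\bar x',\bar x)
=\frac1s\,(H'_{01},H'_{10})\begin{pmatrix}cX'/X&\delta\\\delta&c'X/X'\end{pmatrix}.
\]
Multiplying the two coordinates by $X$ and $X'$, we obtain $sG_{10}=cG'_{10}+\delta G'_{01}$ and $sG_{01}=\delta G'_{10}+c'G'_{01}$, as required.
\end{proof}

\subsection{Sum over the eigenvectors of a column}

Put
\[
\alpha(u)\coloneqq R(1+Pu)(1+Mu)^{l-2}\prod_{t=1}^n b(u,x_t),\qquad
\beta(u)\coloneqq\bigl(1+(M-Q)u\bigr)\prod_{t=1}^n a(u,x_t).
\]

\begin{lemma}\label{lem:subsets}
With $I$ ranging over the subsets of $\{1,\dots,n\}$ and $J$ denoting its complement,
\begin{equation}\label{eq:subsets}
FC^{l-2}G=\sum_I\ \prod_{i\in I}\alpha(x_i)\prod_{j\in J}\beta(x_j)\prod_{i\in I,\,j\in J}\frac{s(x_i,x_j)}{x_i-x_j}.
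\end{equation}
\end{lemma}

\begin{proof}
Fix $I$, let $m=|I|$, and consider the words $\varepsilon^+=1^m0^{n-m}$ and $\varepsilon^-=0^{n-m}1^m$. Let $\x_I$ list the variables $x_i$, $i\in I$, in their original order, and similarly for $J$. We can pass from $\x^+\coloneqq(\x_I,\x_J)$ to $\x$, and on from $\x$ to $\x^-\coloneqq(\x_J,\x_I)$, by adjacent interchanges $(x_i,x_j)\to(x_j,x_i)$ with $i\in I$ and $j\in J$. Each of the $m(n-m)$ pairs is interchanged exactly once. Let $U$ and $V$ be the products of the corresponding matrices from Lemma~\ref{lem:exchange} for the first and the second stage. Then
\begin{equation}\label{eq:UV}
C(\x^+)U=UC(\x),\quad UG(\x)=G(\x^+),\qquad C(\x)V=VC(\x^-),\quad F(\x)V=F(\x^-).
\end{equation}
Let $\mathbf u_I$ be row $\varepsilon^+$ of $U$ and let $\mathbf v_I$ be column $\varepsilon^-$ of $V$.

\emph{These are eigenvectors of $C$.} In a column with left word $\varepsilon^+$ or right word $\varepsilon^-$, no entry $1$ lies above an entry $-1$. If the column has sum $0$, all its entries are therefore $0$. So row $\varepsilon^+$ of $C(\x^+)$ and column $\varepsilon^-$ of $C(\x^-)$ vanish off the diagonal. Since $a(x,0)=1$ and $b(x,0)=1+Mx$, the diagonal entry is $\theta_I\coloneqq\prod_{i\in I}(1+Mx_i)$ in both cases. Now \eqref{eq:UV} gives $\mathbf u_IC=\theta_I\mathbf u_I$ and $C\mathbf v_I=\theta_I\mathbf v_I$.

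The product $\mathbf u_I\mathbf v_I$ is the $(\varepsilon^+,\varepsilon^-)$-entry of $UV$. It takes $m(n-m)$ adjacent interchanges to turn $\varepsilon^+$ into $\varepsilon^-$, and $UV$ has exactly that many factors. So every factor must change $10$ into $01$, which happens precisely when the letters move along with the variables. Thus
\begin{equation}\label{eq:norm}
\mathbf u_I\mathbf v_I=\prod_{i\in I,\,j\in J}\frac{x_i-x_j}{s(x_i,x_j)}\ne0.
\end{equation}
The $2^n$ eigenvalues $\theta_I$ are distinct, so the $\mathbf u_I/(\mathbf u_I\mathbf v_I)$ and the $\mathbf v_I$ are dual bases. With \eqref{eq:UV}, it follows that
\begin{equation}\label{eq:spectral}
FC^{l-2}G=\sum_I\theta_I^{l-2}\,\frac{(F\mathbf v_I)(\mathbf u_IG)}{\mathbf u_I\mathbf v_I}
=\sum_I\theta_I^{l-2}\,\frac{F_{\varepsilon^-}(\x^-)\,G_{\varepsilon^+}(\x^+)}{\mathbf u_I\mathbf v_I}.
\end{equation}

\emph{Only one triangle has right word $\varepsilon^-$.} Its first $n-m$ rows have sum $0$, so they vanish one after the other. The remaining triangle has $m$ columns and total sum $m$, so each of these columns has sum $1$. Working downwards, each of the last $m$ rows has a $1$ on the diagonal and zeros elsewhere. Writing $a_{ij}=a(x_i,x_j)$ and $b_{ij}=b(x_i,x_j)$, we read off
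\begin{align*}
F_{\varepsilon^-}(\x^-)&=\prod_{i\in I}R(1+Px_i)
\prod_{\substack{i,t\in I\\i<t}}b_{it}\prod_{i\in I,\,j\in J}a_{ij}\prod_{\substack{j,t\in J\\j\le t}}a_{jt},\\
G_{\varepsilon^+}(\x^+)&=\prod_{j\in J}\bigl(1+(M-Q)x_j\bigr)
\prod_{\substack{j,t\in J\\j<t}}a_{jt}\prod_{i\in I,\,j\in J}b_{ij}\prod_{\substack{i,t\in I\\i\le t}}b_{it}.
\end{align*}
The second formula follows from the first with $I$ and $J$ interchanged, because
\[
a(\bar x,\bar y)=\frac{b(x,y)}{(1+Mx)(1+My)},\qquad b(\bar x,\bar y)=\frac{a(x,y)}{(1+Mx)(1+My)},\qquad
1+Q\bar x=\frac{1+(M-Q)x}{1+Mx},
\]
and these denominators exactly cancel the product in the definition of $G$. The two formulae and $\theta_I^{l-2}$ multiply to $\prod_{i\in I}\alpha(x_i)\prod_{j\in J}\beta(x_j)$. Inserting this and \eqref{eq:norm} into \eqref{eq:spectral} completes the proof.
\end{proof}

\subsection{From the sum to the determinant}\label{sec:det}

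For $0\le j\le n-1$, let
\[
\varphi_j(u)\coloneqq\alpha(u)(1+u)^j+\beta(u)(1+Mu)^{n-1}\Bigl(\frac{u}{1+Mu}\Bigr)^j.
\]
We claim that
\begin{equation}\label{eq:vdm}
\det_{1\le i\le n,\ 0\le j\le n-1}\bigl(\varphi_j(x_i)\bigr)=FC^{l-2}G\prod_{1\le i<j\le n}(x_j-x_i).
\end{equation}
Expand the determinant by linearity in the rows, taking the first summand in the rows $i\in I$ and the second in the rows $j\in J$. After removing the row factors $\alpha(x_i)$ and $\beta(x_j)(1+Mx_j)^{n-1}$, we are left with the Vandermonde determinant of $z_i=1+x_i$ for $i\in I$ and $z_j=x_j/(1+Mx_j)$ for $j\in J$. Now
\[
\frac{z_i-z_j}{x_i-x_j}=
\begin{dcases}
1,&i,j\in I,\\
\frac{1}{(1+Mx_i)(1+Mx_j)},&i,j\in J,\\
\frac{s(x_i,x_j)}{(x_i-x_j)(1+Mx_j)},&i\in I,\ j\in J.
\end{dcases}
\]
The factors $1+Mx_j$ cancel, and \eqref{eq:vdm} follows from \eqref{eq:subsets}.

Regard both sides of \eqref{eq:vdm} as power series in $\x$. By the Cauchy--Binet formula, the left side is
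\[
\sum_{0\le t_1<\dots<t_n}\det_{i,m}\bigl(x_i^{t_m}\bigr)\det_{m,j}\bigl([u^{t_m}]\varphi_j(u)\bigr).
\]
Only $(t_1,\dots,t_n)=(0,\dots,n-1)$ contributes in total degree $\binom n2$. Comparing the terms of this degree and using Lemma~\ref{lem:cut}, we obtain
\[
\mathcal{Z}_{\AST}(n,l;M,R,P,Q)=\det_{0\le i,j\le n-1}\bigl([u^i]\varphi_j(u)\bigr)\Big|_{\x=\mathbf 0}.
\]
At $\x=\mathbf 0$,
\[
\varphi_j(u)=R(1+Pu)(1+Mu)^{n+l-2}(1+u)^j+\bigl(1+(M-Q)u\bigr)(1+Mu)^{n-1-j}u^j.
\]
In row $i$, multiply each $\varphi_j$ by $(1+Mu)^{i-n}/(1+(M-Q)u)$ before extracting the coefficient. This series has constant term $1$, so the effect is to add multiples of earlier rows to row $i$, and the determinant does not change. The new entry is $RW_{i,j}+[u^i]\,u^j(1+Mu)^{i-j-1}$, and the last coefficient is $1$ for $i=j$ and $0$ otherwise. Therefore
\begin{equation}\label{eq:ASTdet}
\mathcal{Z}_{\AST}(n,l;M,R,P,Q)=\det(\Id+RW).
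\end{equation}

\section{A Determinant for Column Strict Shifted Plane Partitions}\label{sec:CSSPP}

\subsection{Rows as lattice paths}

In class $l-1$, a row of length $i+1$ has parts $i+l=\rho_0\ge\rho_1\ge\dots\ge\rho_i\ge1$. Encode it by the path of unit west and north steps from $(i,0)$ to $(0,i+l-1)$ whose west step from $x=t$ to $x=t-1$ has height $\rho_t-1$. For $t<i$, the lowest point of this path on the line $x=t$ has height $\rho_{t+1}-1$. If the next row is $\sigma_0,\sigma_1,\dots$, the highest point of its path on that line has height $\sigma_t-1$. Since $\sigma_t$ stands directly below $\rho_{t+1}$, the columns decrease strictly if and only if the paths are disjoint.

The first part of a row contributes to none of $\mu_d$, $p_d$ and $q_d$. The other parts are accounted for by giving a west step that ends at $(x,y)$ the weight
\[
\begin{cases}
P,&y\ge1\text{ and }y-x=d,\\
M,&y\ge1,\ y-x\le l-1\text{ and }y-x\ne d,\\
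1,&y\ge1\text{ and }y-x\ge l,\\
Q,&y=0\text{ and }(x,d)\ne(0,0),\\
P+Q-M,&y=0\text{ and }(x,d)=(0,0).
\end{cases}
\]
North steps have weight $1$.

\subsection{Weighted enumeration of the paths}

\begin{lemma}\label{lem:paths}
For every $0\le d\le l-1$, the paths from $(i,0)$ to $(0,j+l-1)$ have total weight $W_{i,j}$.
\end{lemma}

\begin{proof}
Put $w_t\coloneqq[u^t](1+Pu)(1+Mu)^{t+l-3}(1+u)^j$, and let $(t,0)$ be the last point of the path on the $x$-axis. If $t=0$, the rest of the path has weight $1=w_0$. If $t\ge1$, the path goes to $(t,1)$ and then takes one step onto each of the diagonals $y-x=2-t,\dots,j+l-1$, with exactly $t$ of these steps going west. Unless $(t,d)=(1,0)$, the diagonal $y-x=d$ is among them, and these continuations have total weight $w_t$.

For $d\ge1$, the total weight is thus $\sum_{t=0}^iQ^{i-t}w_t$. For $d=0$ and $i\ge1$, two terms of this sum change. The continuations for $t=1$ have weight $(l-1)M+j=w_1+M-P$, and the path with $t=0$ has weight $Q^{i-1}(P+Q-M)$ instead of $Q^i$. The two changes cancel. In all cases, the total weight is
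\[
\sum_{t=0}^iQ^{i-t}w_t=[u^i]\,(1+Pu)(1+Mu)^{i+l-3}(1+u)^j\sum_{m\ge0}\Bigl(\frac{Qu}{1+Mu}\Bigr)^m=W_{i,j}.\qedhere
\]
\end{proof}

Let $S\subseteq\{0,\dots,n-1\}$. Disjoint paths from the points $(i,0)$, $i\in S$, to the points $(0,j+l-1)$, $j\in S$, necessarily join $(i,0)$ to $(0,i+l-1)$ for each $i$. By the Lindstr\"om--Gessel--Viennot lemma \cite{Lin73,GV85}, the total weight of such families is the determinant of the matrix of single path weights, which is $\det_{i,j\in S}(W_{i,j})$ by Lemma~\ref{lem:paths}. These families encode the plane partitions with row lengths $i+1$, $i\in S$. Hence
\[
\mathcal{Z}_{\CSSPP}(n,l-1,d;M,R,P,Q)=\sum_SR^{|S|}\det_{i,j\in S}(W_{i,j})=\det(\Id+RW).
\]
Together with \eqref{eq:ASTdet}, this proves Theorem~\ref{thm:main}.\qed

\end{document}
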